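\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A simple construction for Sperner partition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\SP(n,k)$ be the largest number of partitions of an $n$-set into $k$ nonempty parts that can be chosen so that no part of one is contained in a part of another. Gowty and Horsley found the asymptotic value of $\SP(n,k)$ when $\frac{n}{k}$ is bounded and the remainder of $n$ modulo $k$ is not too close to $k$. We give a short proof of their theorem. The partitions are built directly from cyclic shifts on a small number of large blocks, with no appeal to almost regular colourings of hypergraphs.
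\end{abstract}

\section{Introduction}

A family of sets is a \emph{Sperner set system} if none of its members contains another. Meagher, Moura and Stevens \cite{MMS} carried this notion over to partitions. A collection of partitions of an $n$-set, each having $k$ nonempty parts, is an $(n,k)$-\emph{Sperner partition system} if a part of one partition is never contained in a part of another. We write $\SP(n,k)$ for the greatest possible size of such a collection. These systems also arise in fault location, in the form of detecting arrays (see \cite{Chang,GH}).

Throughout, $c$ and $r$ denote the quotient and remainder when $n$ is divided by $k$, so that $n=ck+r$ and $0\leq r<k$. The basic upper bound, proved in \cite{MMS}, is $\SP(n,k)\leq\MMS(n,k)$, where
\[
\MMS(n,k)=\frac{\binom{n}{c}}{k-r+\frac{r(c+1)}{n-c}}.
\]
It is attained when $r=0$ \cite{MMS}. Li and Meagher \cite{LM} studied the case $k=2$ and several families with $c=2$. Chang, Colbourn, Gowty, Horsley and Zhou then showed that the bound is asymptotically sharp for most parameters with $c\to\infty$.

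\begin{theorem}[\cite{Chang}]\label{t:largec}
Suppose that $n\to\infty$ with $k\geq3$ and $k=o(n)$. If $k-r\to\infty$, or if $n$ is even and $r\notin\{1,k-1\}$, then $\SP(n,k)\sim\MMS(n,k)$.
\end{theorem}

The main theorem of Gowty and Horsley is a counterpart for bounded $c$. Our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 2]{GH}}]\label{t:main}
Suppose that $n\to\infty$ with $k\leq\frac{n}{2}$ and $k-r=\Theta(n)$. Then $\SP(n,k)\sim\MMS(n,k)$.
\end{theorem}

We take two things from \cite{GH}. The first is the idea of dividing the ground set into blocks and using as parts the $c$-sets that meet $c$ different blocks and the $(c+1)$-sets that lie inside one block. The second is the treatment of small $r$ by comparison with $r=0$.

The difference lies in how these sets are assembled into partitions. In \cite{GH} the block size is tuned so that both kinds of set are nearly exhausted, and a partition may use both kinds within each block. A balanced matrix and a Baranyai factorisation of the set of blocks determine how many sets of each type a partition receives. A consequence of Bryant's theorem on almost regular edge colourings \cite{Bryant} then converts these numbers into actual partitions.

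We instead make the blocks very large, so that there is a great surplus of $(c+1)$-sets, and we let each partition cover each block with parts of one size only. Cyclic shifts then supply the parts explicitly. There are so few blocks that we can spread the load evenly just by running through all of their orderings, and one extra block of adjustable size makes the number of parts exactly $k$. Cyclic shifts and averaging over orderings are both standard devices; what is new here is the arrangement that makes them sufficient.

Section~\ref{s:prelim} collects the standard facts that we use, and Section~\ref{s:proof} contains the construction and the proof of Theorem~\ref{t:main}. The conclusion records two further uses of the construction, neither of which is needed for that proof.

\section{Preliminaries}\label{s:prelim}

For completeness we recall why $\SP(n,k)\leq\MMS(n,k)$ for $k\geq2$, following \cite{MMS}. Give each $i$-set the weight $f(i)=1/\binom{n}{i}$. The parts in a Sperner partition system are distinct and form a Sperner set system, so their total weight is at most $1$ by the LYM inequality \cite{Lubell}. Since $f(i+1)/f(i)=\frac{i+1}{n-i}$ increases with $i$, the function $f$ is log-convex and hence convex. So the parts of any one partition have total weight at least $(k-r)f(c)+rf(c+1)=1/\MMS(n,k)$, and the bound follows.

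Adding a new point to one part of every partition in a system creates no containments, because any containment would survive the removal of that point. This gives the known inequality \cite{MMS,LM}
\begin{equation}\label{e:mono}
\SP(n,k)\geq\SP(n',k)\qquad\text{whenever } n\geq n'\geq k.
\end{equation}

Call a collection of partitions \emph{part-disjoint} if no two of them have a part in common. Baranyai's theorem \cite{Baranyai} states that a $ck$-set has $\frac1k\binom{ck}{c}$ part-disjoint partitions into $c$-sets. Hence
\begin{equation}\label{e:baranyai}
\SP(ck,k)\geq\frac1k\binom{ck}{c}.
\end{equation}
We use \eqref{e:baranyai} only when $r=o(n)$.

A \emph{transversal} of disjoint sets $Y_1,\ldots,Y_t$ is a set consisting of one point from each of them. The following well-known fact is the higher-dimensional form of the cyclic Latin square.

\begin{lemma}\label{l:shift}
If $Y_1,\ldots,Y_t$ are disjoint sets of size $q$, then their union has $q^{t-1}$ part-disjoint partitions into transversals.
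\end{lemma}

\begin{proof}
Identify each $Y_i$ with $\Z_q$, so that the transversals are the elements of $\Z_q^t$. The subgroup generated by $(1,\ldots,1)$ has $q^{t-1}$ cosets, and the transversals in each coset cover every point exactly once.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We first give the construction, and then choose its parameters.

\begin{lemma}\label{l:construction}
Let $c$, $s$, $m$, $w$ and $v$ be positive integers with $c\geq2$, $m\geq cs$ and $v\geq w$. Put $h=(c+1)w$ and $k=(m+s)w+v$. Then $\SP\bigl(mh+(c+1)v,\,k\bigr)\geq p$ for every positive integer $p$ such that
\[
p\leq w^c\qquad\text{and}\qquad p\leq\frac{h^{c-1}}{s}\binom{m}{c}-m!\,.
\]
\end{lemma}

\begin{proof}
Let the ground set be the union of disjoint \emph{blocks} $X_0,X_1,\ldots,X_m$, where $|X_0|=(c+1)v$ and the other blocks have size $h$. Lemma~\ref{l:shift} provides two kinds of stock.
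\begin{itemize}
\item For each set of $c$ blocks from $X_1,\ldots,X_m$, fix $h^{c-1}$ part-disjoint partitions of their union into transversals.
\item For each single block, fix $w^c$ part-disjoint partitions of it into $(c+1)$-sets. These are obtained by cutting the block into $c+1$ equal pieces, each of size at least $w$.
\end{itemize}

Make a list of $p$ orderings of $X_1,\ldots,X_m$ in which no ordering occurs more than $\lceil p/m!\rceil$ times. From each entry of the list in turn, build a partition of the ground set as follows. Cut the first $cs$ blocks of the ordering into $s$ consecutive \emph{groups} of $c$ blocks. Cover each group with a previously unused partition from its stock, and cover each remaining block, including $X_0$, with a previously unused partition from its stock. The number of parts obtained is
\[
sh+(m-cs)w+v=(m+s)w+v=k.
\]

No stock runs out. That of a single block is drawn on at most $p\leq w^c$ times. By symmetry, a given set of $c$ blocks is a group in exactly $s\,m!/\binom{m}{c}$ of the $m!$ orderings, so the number of times its stock is drawn on is at most
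\[
\Bigl(\frac{p}{m!}+1\Bigr)\frac{s\,m!}{\binom{m}{c}}=\frac{s(p+m!)}{\binom{m}{c}}\leq h^{c-1}.
\]

The blocks that a part meets determine the stock it came from, so no part is used twice. A part of size $c$ meets at least two blocks, so it is not contained in a part of size $c+1$, which lies inside one block. Thus the $p$ partitions form a Sperner partition system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The hypotheses give $2\leq c\leq n/(k-r)=O(1)$. Let
\[
T=\frac{n^c}{c!\,(k-r)},\qquad w=\Bigl\lceil\frac{n}{\log\log n}\Bigr\rceil,\qquad h=(c+1)w,
\]
and note that $T=\Theta(n^{c-1})$ and $h=o(n)$. Since $r(c+1)\leq n-c$, we have $\MMS(n,k)\sim T$. So it suffices to prove that $\SP(n,k)\geq(1-o(1))T$.

\medskip\noindent\textbf{Case 1: $r<2h$.}
Here $ck\sim n$ and $k\sim k-r$, so \eqref{e:mono} and \eqref{e:baranyai} give $\SP(n,k)\geq\frac1k\binom{ck}{c}\sim T$.

\medskip\noindent\textbf{Case 2: $r\geq2h$.}
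Let $s=\lceil(k-r)/h\rceil$, so that $k-r\leq sh<k-r+h$. Define integers $m$ and $v$ by
\[
k=(m+s)w+v,\qquad w\leq v<2w.
\]
As $r\geq 2h$, we have $k>sh+h>(cs+s)w+2w$, and so $m\geq cs$. The ground set in Lemma~\ref{l:construction} has size
\[
n'=mh+(c+1)v=(c+1)k-sh.
\]
Comparing this with $n=(c+1)k-(k-r)$ shows that $n-h<n'\leq n$. Therefore $mh\sim n$ and $m\to\infty$. Also $sh\sim k-r$, and hence
\[
\frac{h^{c-1}}{s}\binom{m}{c}\sim\frac{(mh)^c}{c!\,sh}\sim T.
\]
Since $m\leq n/h\leq\log\log n$, we have $m!=o(n)$ and so $m!=o(T)$. Finally, $T=o(w^c)$ by the choice of $w$. Thus, for large $n$, Lemma~\ref{l:construction} applies with $p=\bigl\lfloor\frac{h^{c-1}}{s}\binom{m}{c}\bigr\rfloor-m!$, and \eqref{e:mono} gives
\[
\SP(n,k)\geq\SP(n',k)\geq p\sim T.\qedhere
\]
\end{proof}

\section{Conclusion}

The construction reaches somewhat beyond Theorem~\ref{t:main}. Suppose that $c\geq2$ is fixed, $k-r=o(n)$ and $n^{c/(c+1)}=o(k-r)$. Take $s=1$ and $w=\lceil\frac{k-r}{c+1}\rceil$, and define $h$, $m$, $v$, $n'$ and $T$ as above. Then $h\sim k-r$, $n'\leq n$, $mh\sim n$ and $m\to\infty$. Each partition now has a single group, so in place of the list of orderings we can use every set of $c$ blocks exactly $h^{c-1}$ times. This calls for $p=h^{c-1}\binom{m}{c}\sim T$ partitions, and $p\leq w^c$ for large $n$ because $n^c=o((k-r)^{c+1})$. Hence $\SP(n,k)\sim\MMS(n,k)$ in this range too. We have not treated smaller values of $k-r$.

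Baranyai's theorem is only a convenience in Case~1, where an asymptotic form of \eqref{e:baranyai} is enough. That form can also be obtained from the construction. Fix $c\geq2$, let $k\to\infty$, and put $s=\lceil\log\log k\rceil$, $m=cs$, $h=(c+1)\lceil\frac{k}{(c+1)s}\rceil$ and $e=sh-k$, so that $0\leq e<(c+1)s$. Omit $X_0$ and identify every other block with $\Z_h$ once and for all. The construction gives $(1-o(1))\frac1k\binom{ck}{c}$ part-disjoint partitions of $c(k+e)$ points into transversals, and it remains to remove $ce$ points. Let $D=\{2,4,\ldots,2^{ce}\}\subseteq X_1$. For large $k$ we have $2^{ce}<h/2$, so the nonzero differences of $D$ are distinct in $\Z_h$. Fix a division of $D$ into $e$ tuples $(d_1,\ldots,d_c)$. For each partition and each tuple, let $A_i$ be the part containing $d_i$. Discard $A_c$, and replace $d_1,\ldots,d_{c-1}$ in their parts by the $c-1$ points of $A_c\setminus\{d_c\}$. This leaves partitions of the $ck$ points outside $D$ into $c$-sets. An altered part $(A_i\setminus\{d_i\})\cup\{y\}$ is not a transversal: exactly one block contains two of its points, and these are $y$ and $y-(d_c-d_i)$. Their difference identifies $d_i$ and $y$, and hence the original part $A_i$. So the new partitions are still part-disjoint.

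Our construction is wasteful for small $n$. In particular, it does not replace the finer one of \cite{GH} as a means of finding exact values of $\SP(n,k)$.

\end{document}
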